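\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsthm,amsmath,enumerate,times}

\newcommand{\At}{\mathbf{At}_T}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\pcl}{\mathrm{pcl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Data}[Theorem]{Data}

\begin{document}

\title{Many models for unranked atomic classes, without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a complete theory in a countable language. Baldwin, Laskowski and Shelah
defined a rank on types over finite sets in atomic models of $T$, and proved that a type of rank $\infty$ yields
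$2^{\aleph_1}$ non-isomorphic atomic models of size $\aleph_1$. Their proof uses a c.c.c.\ forcing and iterated
ultrapowers of a model of set theory. We give a short proof that uses neither. Each model is the union of an
$\omega_1$-chain of countable models, and each step of the chain is a back-and-forth construction.
\end{abstract}

Let $T$ be a complete first-order theory in a countable language. A model of $T$ is \emph{atomic} if it realizes only
principal types over $\emptyset$, and $\At$ is the class of such models. Up to a change of language, these are the classes
axiomatized by complete sentences of $L_{\omega_1,\omega}$; see \cite[Chapter~6]{Baldwin}.
In \cite{BLSrank}, Baldwin, Laskowski and Shelah introduce an analogue $\rk(d/a)$ of $U$-rank for $\At$. Their main theorem says that
this rank is ordinal-valued unless $\At$ has the maximal number of models of size $\aleph_1$.
The purpose of this paper is to prove that theorem by elementary means.

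Given a type of rank $\infty$ and a stationary set $S\subseteq\omega_1$, we build a chain
$\langle M_\alpha:\alpha<\omega_1\rangle$ of countable atomic models from which $S$ can be read off. There will be a
\emph{test} that some tuple of the union fails over $M_\alpha$ exactly when $\alpha\in S$.
The unranked type supplies failing tuples. The difficulty is to ensure, for $\alpha\notin S$, that no tuple added at
any later stage fails over $M_\alpha$.

Two observations deal with this. First, the countable atomic model $N$ is unique, so instead of extending $M_\alpha$ we may embed it
into $N$. The image can then be shrunk as the embedding is built, and this makes every tuple of $N$ pass.
Second, a test on a new tuple can be pulled back, along a finite part of such an embedding, to a different test on an old tuple.
So if we work with a countable family of tests closed under pullbacks, then passing all of them can be preserved at each later step.

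Section~\ref{context} discusses earlier work, and Section~\ref{statement} recalls the rank and states the theorem.
Section~\ref{tests} defines tests and produces a failing tuple. Section~\ref{coding} builds the models.
The only results we quote are Vaught's basic facts on atomic models and textbook facts about stationary sets.

\section{Context}\label{context}

Pseudo-closure was introduced in \cite{BLSmany}, where it is shown that $\At$ has $2^{\aleph_1}$ models of size $\aleph_1$ if the
pseudo-minimal types are not dense. The theorem of \cite{BLSrank} strengthens this, and the two proofs have the same plan.
One forces, over a countable model of set theory, an atomic model whose elements are arranged in levels along a colored
$\aleph_1$-like dense order. One then iterates ultrapowers of the forcing extension to get many models in the real universe.
Forcing followed by a transfer theorem is also the method of \cite{LS}, and it is used again in \cite{BLSwhen}.

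We keep the underlying dichotomy of \cite{BLSrank}. Lemma~\ref{infinite} below is taken from there, and
Proposition~\ref{failing} is a reduced form of the `better chains' of \cite[Proposition~3.16]{BLSrank}. Our first test is modeled on the
notions `$\rk\ \infty$-catches' and `bounded effect' of \cite[\S5.2]{BLSrank}. We reprove all that we use.
What is new is Section~\ref{coding}, which replaces the dense orders, the forcing, and the ultrapowers.

Several ideas in that section are classical. Building a model of size $\aleph_1$ from countable pieces, while preserving
countably many omissions at each step, is Keisler's method \cite{Keisler}. Pullbacks of tests are a combinatorial version of
Vaught's transforms \cite{Vaught74}. A finite approximation together with a shrinking infinite set of
permitted values is the shape of a Mathias condition \cite{Mathias}. Telling models apart by a stationary set is the
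usual way of counting $\aleph_1$-like dense orders; see \cite[p.~203]{Marker}.

\section{The rank and the statement of the theorem}\label{statement}

Assume that $T$ has an atomic model, and fix a countable one, $N$.

\medskip
\noindent{\bf From now on, `model' means `atomic model of $T$'.}
\medskip

The letters $c$ and $m$ denote single elements. The letters $a,b,d,e,u,v,w,x,z$ denote finite, possibly empty, tuples.
We write $x\subseteq A$ if all entries of $x$ lie in $A$. We write $u\equiv v$ if $u$ and $v$, which may come from different models,
have the same type over $\emptyset$. In an expression such as $ux\equiv vx'$, corresponding blocks have the same length.

\begin{Fact}[Vaught \cite{Vaught61}]\label{vaught}
Suppose $M$ and $M'$ are models, $u\subseteq M$, $v\subseteq M'$, and $u\equiv v$.
\begin{enumerate}
\item For every $x\subseteq M$ there is $x'\subseteq M'$ with $ux\equiv vx'$.
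\item If $M$ and $M'$ are countable, then some isomorphism $M\to M'$ sends $u$ to $v$.
\end{enumerate}
\end{Fact}

The next two definitions come from \cite{BLSmany} and \cite[Definition~2.3]{BLSrank}, respectively.
In both, the base $a$ is treated as a set.

\begin{Definition}
For $a,z\subseteq N$, write $z\in\pcl(a)$ if $z\subseteq K$ whenever $a\subseteq K\preceq N$.
\end{Definition}

\begin{Definition}\label{rank}
Let $d,a\subseteq N$, and let $S_{at}(a)$ be the set of complete types over $a$ that are realized in $N$.
We always have $\rk(d/a)\ge0$. For $\alpha>0$, we have $\rk(d/a)\ge\alpha$ if for all $r\in S_{at}(a)$ and all $\beta<\alpha$ there are
$a',b,z\subseteq N$ such that
\[
a'\ \text{realizes}\ r,\qquad \rk(d/aa'bz)\ge\beta,\qquad z\in\pcl(daa'b)\setminus\pcl(aa'b).
\]
Write $\rk(d/a)=\infty$ if $\rk(d/a)\ge\alpha$ for every ordinal $\alpha$. The class $\At$ is \emph{ranked} if this
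holds for no $d,a\subseteq N$.
\end{Definition}

A relation between finite tuples is \emph{invariant} if its truth depends only on the lengths of the tuples and their joint type over $\emptyset$.
Such a relation is just a set of types, so it can be evaluated in any model. The relations `$z\in\pcl(a)$' and `$\rk(d/a)=\infty$' are preserved by
automorphisms of $N$. By Fact~\ref{vaught} they are invariant, and we use them in all models.

\begin{Lemma}\label{pcl}
Let $K$ be a countable model and let $a\subseteq K$.
\begin{enumerate}
\item If $c\in K$ and $c\notin\pcl(a)$, then some $K'\preceq K$ contains $a$ but not $c$.
\item If $M\succeq K$ is a model, $c\in M$, and $c\in\pcl(a)$, then $c\in K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), identify $K$ with $N$. For (2), identify with $N$ a countable elementary submodel of $M$ containing $K\cup\{c\}$.
In each case the claim becomes the definition of $\pcl$.
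\end{proof}

The result to be proved is Theorem~5.4.2 of \cite{BLSrank}.

\begin{Theorem}[Baldwin--Laskowski--Shelah]\label{main}
If $\At$ has fewer than $2^{\aleph_1}$ models of size $\aleph_1$ up to isomorphism, then $\At$ is ranked.
\end{Theorem}

\section{Unranked types and tests}\label{tests}

We need only two properties of the rank.

\begin{Lemma}\label{infinite}
Suppose $d,a\subseteq N$ and $\rk(d/a)=\infty$.
\begin{enumerate}
\item If $a_0\subseteq a$, then $\rk(d/a_0)=\infty$.
\item For every $m\in N$ there are $e\subseteq N$ and $c\in N$ such that $e$ contains $a$ and a realization of $\tp(m/a)$,
$c\in\pcl(ed)\setminus\pcl(e)$, and $\rk(d/ec)=\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Given $r_0\in S_{at}(a_0)$ and an ordinal $\beta$, extend $r_0$ to some $r\in S_{at}(a)$. If $(a',b,z)$ is as in
Definition~\ref{rank} for $d/a$, $r$ and $\beta$, then $(a',ab,z)$ serves for $d/a_0$, $r_0$ and $\beta$.

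(2) For each ordinal $\beta$, Definition~\ref{rank} gives a triple $(a',b,z)$ for $r=\tp(m/a)$ and $\beta$.
As $N$ is countable, a single triple works for arbitrarily large $\beta$. For that triple, $\rk(d/aa'bz)=\infty$.
Put $e=aa'b$, and let $c$ be an entry of $z$ with $c\notin\pcl(e)$. Then $c\in\pcl(ed)$, and $\rk(d/ec)=\infty$ by (1).
\end{proof}

\begin{Definition}\label{test}
A \emph{test} is a pair $\tau=(\Sigma,R)$ of invariant relations $\Sigma(b,x)$ and $R(b,e,c)$, where $b,x,e$ range over tuples of all finite lengths.
Let $M\preceq M'$ be models and let $b\subseteq M'$. We say that \emph{$b$ passes $\tau$ over $M$ in $M'$} if at least one of the following holds.
\begin{enumerate}[(A)]
\item $\Sigma(b,x)$ is false for some $x\subseteq M$.
\item There are $e\subseteq M$ and $c\in M'\setminus M$ such that $R(b,e,c)$ holds and $\Sigma(b,x)$ holds for all $x\subseteq M\cup\{c\}$.
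\item There is $a\subseteq M$ such that, for all $e\subseteq M$ and $c\in M$, $R(b,e,c)$ implies $c\in\pcl(ae)$.
\end{enumerate}
Otherwise, $b$ \emph{fails} $\tau$ over $M$ in $M'$. The \emph{rank test} $\tau_{\rk}$ is given by
\[
\Sigma(b,x)\iff\rk(b/x)=\infty,\qquad\qquad R(b,e,c)\iff c\in\pcl(eb).
\]
\end{Definition}

Passing is preserved by isomorphisms of the triple $(M',M,b)$. It is also preserved when $M'$ is replaced by a larger model, since
$M'$ occurs only as the range of the existential quantifier on $c$ in (B).

\begin{Proposition}\label{failing}
Suppose $\At$ is not ranked. Then there are $d\subseteq N$ and $M^*\preceq N$, with $M^*\ne N$, such that $d$ fails $\tau_{\rk}$ over $M^*$ in every model $M'\succeq N$.
\end{Proposition}

\begin{proof}
Choose $d,a_0\subseteq N$ with $\rk(d/a_0)=\infty$. Write $N=\{m_n:n\in\omega\}$. Let $\langle\varphi_n:n\in\omega\rangle$ list the
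formulas in one free variable, with parameters from $N$, that have a solution in $N$, each of them infinitely often.

We choose tuples $a_0\subseteq a_1\subseteq\cdots$ with $\rk(d/a_n)=\infty$. Given $a_n$, apply Lemma~\ref{infinite}(2) to $a_n$ and a solution $m$ of $\varphi_n$, and call the
result $e_n,c_n$. Put
\[
a_{n+1}=\begin{cases}
e_nc_nm_n&\text{if }\rk(d/e_nc_nm_n)=\infty,\\
e_nc_n&\text{otherwise.}
\end{cases}
\]
Let $M^*$ be the set of all entries of the $a_n$. If the parameters of $\varphi_n$ lie in $a_n$, then $e_n$ contains a solution of $\varphi_n$.
So $M^*\preceq N$ by the Tarski--Vaught criterion. Now let $M'\succeq N$ be a model. We check that each clause of Definition~\ref{test} is false for $d$.

Clause (A) is false by Lemma~\ref{infinite}(1).

For (B), suppose $e\subseteq M^*$, $c\in M'\setminus M^*$, and $c\in\pcl(ed)$. By Lemma~\ref{pcl}(2), $c\in N$, say $c=m_n$.
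Since $c$ was left out of $a_{n+1}$, the tuple $x=e_nc_nc$ from $M^*\cup\{c\}$ has $\rk(d/x)\ne\infty$.

For (C), let $a\subseteq M^*$ and choose $n$ with $a\subseteq e_n$. Then $c_n\in M^*$ and $c_n\in\pcl(e_nd)$, but $c_n\notin\pcl(e_n)=\pcl(ae_n)$.

Finally, $d\not\subseteq M^*$, as otherwise (C) would hold with $a=d$. So $M^*\ne N$.
\end{proof}

\section{Unranked classes have many models}\label{coding}

In this section $\At$ is assumed not to be ranked, and the following objects are fixed.

\begin{Data}\label{data}
Let $d$ and $M^*$ be as in Proposition~\ref{failing}. Let $\KK$ be a countable set of elementary submodels of $N$ such that
\begin{enumerate}
\item $M^*\in\KK$; and
\item whenever $K\in\KK$, $a\subseteq K$, and $c\in K\setminus\pcl(a)$, some $K'\in\KK$ satisfies $a\subseteq K'\preceq K$ and $c\notin K'$.
\end{enumerate}
\end{Data}

To obtain $\KK$, start from $\{M^*\}$ and close off in $\omega$ steps, using Lemma~\ref{pcl}(1).

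In Subsection~\ref{family} we define a countable family of tests and state Proposition~\ref{step}, which provides one step of the chain.
It is proved in Subsection~\ref{stepproof} and iterated in Subsection~\ref{models}.

\subsection{A countable family of tests}\label{family}

\begin{Definition}\label{pullback}
Let $\tau=(\Sigma,R)$ be a test, and let $K\in\KK$, $v\subseteq K$, and $b\subseteq N$. The \emph{pullback} $\tau[K,v,b]$ is the pair $(\Sigma',R')$, where
\begin{align*}
\Sigma'(u,x)&\iff \Sigma(b,x')\ \text{for every }x'\subseteq K\text{ with }ux\equiv vx',\\
R'(u,e,c)&\iff R(b,e',c')\ \text{for some }e'c'\subseteq K\text{ with }uec\equiv ve'c'.
\end{align*}
\end{Definition}

The right-hand sides refer to $u,x,e,c$ only through their types, so a pullback is again a test.
Let $\CC$ be the smallest set of tests that contains $\tau_{\rk}$ and is closed under pullbacks.
There are only countably many triples $(K,v,b)$, so $\CC$ is countable.

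\begin{Definition}
For models $M\preceq M'$, say that \emph{$M$ is safe in $M'$} if every $b\subseteq M'$ passes every $\tau\in\CC$ over $M$ in $M'$.
\end{Definition}

\begin{Proposition}\label{step}
Let $M$ be a countable model, and let $\HH$ be a countable set of elementary submodels of $M$, each of which is safe in $M$.
Then there are elementary embeddings $\pi_0,\pi_1:M\to N$ such that:
\begin{enumerate}
\item $\pi_0(H)$ and $\pi_1(H)$ are safe in $N$ for every $H\in\HH$;
\item $\pi_0(M)$ is safe in $N$; and
\item $\pi_1(M)=M^*$.
\end{enumerate}
\end{Proposition}

\subsection{Proof of Proposition~\ref{step}}\label{stepproof}

Fix $M$ and $\HH$. An \emph{approximation} is a triple $p=(u,v,K)$ with $u\subseteq M$, $K\in\KK$, $v\subseteq K$, and $u\equiv v$.
An approximation $(u',v',K')$ \emph{extends} $p$ if $u$ and $v$ are initial segments of $u'$ and $v'$, and $K'\subseteq K$.
An elementary embedding $\pi:M\to N$ \emph{obeys} $p$ if $\pi(u)=v$ and $\pi(M)\subseteq K$.
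If $\pi$ obeys an extension of $p$, then it obeys $p$. Fact~\ref{vaught}(1), applied to $M$ and $K$, shows:
\begin{itemize}
\item[$(*)$] Without changing $K$, we can extend $(u,v,K)$ so as to append any given tuple from $M$ to $u$, or any given tuple from $K$ to $v$.
\end{itemize}

The first lemma is used to make a model safe, and the second to keep it safe.

\begin{Lemma}\label{create}
Let $\tau\in\CC$ and $b\subseteq N$. Every approximation $p=(u,v,K)$ has an extension $q$ such that, whenever $\pi$ obeys $q$,
the tuple $b$ passes $\tau$ over $\pi(M)$ in $N$.
\end{Lemma}

\begin{proof}
Write $\tau=(\Sigma,R)$.

\medskip\noindent{\bf Case 1.} $\Sigma(b,x)$ is false for some $x\subseteq K$.

Use $(*)$ to append $x$ to $v$, and let $q$ be the result. If $\pi$ obeys $q$, then $x\subseteq\pi(M)$, so (A) holds.

\medskip\noindent{\bf Case 2.} Case 1 does not apply, and there are $e\subseteq K$ and $c\in K$ with $R(b,e,c)$ and $c\notin\pcl(ve)$.

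By Data~\ref{data}(2), choose $K'\in\KK$ with $ve\subseteq K'\preceq K$ and $c\notin K'$. Choose $w\subseteq M$ with $uw\equiv ve$, and put $q=(uw,ve,K')$.
If $\pi$ obeys $q$, then $e\subseteq\pi(M)$ and $c\notin\pi(M)$. Moreover $\pi(M)\cup\{c\}\subseteq K$, and $\Sigma(b,x)$ holds for all $x\subseteq K$. So (B) holds.

\medskip\noindent{\bf Case 3.} Neither of the above applies.

Then $R(b,e,c)$ implies $c\in\pcl(ve)$ for all $e\subseteq K$ and $c\in K$. Put $q=p$. If $\pi$ obeys $q$, then $v\subseteq\pi(M)\subseteq K$, so (C) holds with $a=v$.
\end{proof}

\begin{Lemma}\label{preserve}
Let $H\in\HH$, $\tau\in\CC$, and $b\subseteq N$. Every approximation $p=(u,v,K)$ has an extension $q$, with the same $K$, such that, whenever $\pi$ obeys $q$,
the tuple $b$ passes $\tau$ over $\pi(H)$ in $N$.
\end{Lemma}

\begin{proof}
Write $\tau=(\Sigma,R)$ and $\tau[K,v,b]=(\Sigma',R')$. If $\pi$ obeys $p$ and $x\subseteq M$, then $\pi(x)\subseteq K$ and $ux\equiv v\pi(x)$.
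So by Definition~\ref{pullback}, for every $\pi$ obeying $p$ and all $x,e,c$ from $M$,
\begin{equation}\tag{$\dagger$}
\Sigma'(u,x)\Rightarrow\Sigma(b,\pi(x))\qquad\text{and}\qquad R(b,\pi(e),\pi(c))\Rightarrow R'(u,e,c).
\end{equation}
Since $H$ is safe in $M$ and $\tau[K,v,b]\in\CC$, the tuple $u$ passes $\tau[K,v,b]$ over $H$ in $M$. We show that whichever clause holds for $u$ can be made to hold for $b$.

\medskip\noindent{\bf Case A.} $\Sigma'(u,x)$ is false for some $x\subseteq H$.

Then there is $x'\subseteq K$ such that $ux\equiv vx'$ and $\Sigma(b,x')$ is false. Put $q=(ux,vx',K)$.
If $\pi$ obeys $q$, then $x'\subseteq\pi(H)$, so (A) holds.

\medskip\noindent{\bf Case B.} There are $e\subseteq H$ and $c\in M\setminus H$ such that $R'(u,e,c)$ holds and $\Sigma'(u,x)$ holds for all $x\subseteq H\cup\{c\}$.

Choose $e'c'\subseteq K$ with $uec\equiv ve'c'$ and $R(b,e',c')$. Put $q=(uec,ve'c',K)$.
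If $\pi$ obeys $q$, then $e'\subseteq\pi(H)$ and $c'=\pi(c)\notin\pi(H)$. By $(\dagger)$, $\Sigma(b,x')$ holds for all $x'\subseteq\pi(H)\cup\{c'\}$. So (B) holds.

\medskip\noindent{\bf Case C.} There is $a\subseteq H$ such that $R'(u,e,c)$ implies $c\in\pcl(ae)$ for all $e\subseteq H$ and $c\in H$.

Put $q=p$, and let $\pi$ obey $q$. If $e\subseteq H$, $c\in H$, and $R(b,\pi(e),\pi(c))$, then $c\in\pcl(ae)$ by $(\dagger)$. Hence $\pi(c)\in\pcl(\pi(a)\pi(e))$.
So (C) holds, with $\pi(a)$ as the witness.
\end{proof}

We can now build the embeddings. For each of them we choose approximations $p_n=(u_n,v_n,K_n)$, $n\in\omega$, each extending the one before,
with $p_0=(\emptyset,\emptyset,M^*)$. We carry out one task at each step. The following tasks are common to $\pi_0$ and $\pi_1$.
\begin{itemize}
\item For each $m\in M$, use $(*)$ to put $m$ into some $u_n$.
\item For each $H\in\HH$, $\tau\in\CC$, and $b\subseteq N$, apply Lemma~\ref{preserve}.
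\end{itemize}
Each embedding has one further group of tasks.
\begin{itemize}
\item For $\pi_0$: for each $\tau\in\CC$ and $b\subseteq N$, apply Lemma~\ref{create}.
\item For $\pi_1$: for each $m\in M^*$, use $(*)$ to put $m$ into some $v_n$. This is possible because no task for $\pi_1$ changes $K_n$, so $K_n=M^*$ throughout.
\end{itemize}
There are countably many tasks, so all can be done. The union of the maps $u_n\mapsto v_n$ is an elementary embedding of $M$ into $N$.
It obeys every $p_n$, since $v_k\subseteq K_k\subseteq K_n$ for all $k\ge n$.
Thus Lemma~\ref{preserve} gives (1), Lemma~\ref{create} gives (2), and the last group of tasks gives (3). \qed

\subsection{The models of size $\aleph_1$}\label{models}

\begin{Proposition}\label{chain}
For every stationary $S\subseteq\omega_1$ there is a continuous elementary chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable models
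whose union $N_S$ is a model of size $\aleph_1$, and such that for all $\alpha<\omega_1$,
\[
\alpha\in S\iff\text{some $b\subseteq N_S$ fails $\tau_{\rk}$ over $M_\alpha$ in $N_S$.}
\]
\end{Proposition}

\begin{proof}
We define $M_\beta$ by recursion on $\beta\le\omega_1$, so that for all $\alpha<\beta$:
\begin{enumerate}[(i)]
\item if $\alpha\in S$, then $(M_{\alpha+1},M_\alpha)\cong(N,M^*)$; and
\item if $\alpha\notin S$, then $M_\alpha$ is safe in $M_\beta$.
\end{enumerate}
Put $M_0=N$, and take unions at limits. A union of an elementary chain of atomic models is atomic.
Clause (ii) survives at a limit $\beta$, because each tuple of $M_\beta$ lies in some $M_\gamma$ with $\alpha<\gamma<\beta$, and passing
is preserved when $M_\gamma$ is enlarged to $M_\beta$.

Given $M_\beta$ with $\beta<\omega_1$, apply Proposition~\ref{step} to $M=M_\beta$ and $\HH=\{M_\alpha:\alpha<\beta,\ \alpha\notin S\}$.
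Let $\pi=\pi_1$ if $\beta\in S$, and $\pi=\pi_0$ otherwise. Choose $M_{\beta+1}\succeq M_\beta$ so that $\pi$ extends to an isomorphism of $M_{\beta+1}$ onto $N$.
Then (i) and (ii) continue to hold.

Put $N_S=M_{\omega_1}$. It has size $\aleph_1$, as $M_{\alpha+1}\ne M_\alpha$ for each $\alpha\in S$.
If $\alpha\in S$, then by (i) and Proposition~\ref{failing}, the copy of $d$ in $M_{\alpha+1}$ fails $\tau_{\rk}$ over $M_\alpha$ in $N_S$.
If $\alpha\notin S$, then $M_\alpha$ is safe in $N_S$ by (ii), so no tuple fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\At$ is not ranked. Let $S,S'\subseteq\omega_1$ be stationary, and let $\langle M_\alpha\rangle$ and $\langle M'_\alpha\rangle$ be the chains that Proposition~\ref{chain} gives for them.
If $f:N_S\to N_{S'}$ is an isomorphism, then $f(M_\alpha)=M'_\alpha$ for a club of $\alpha$. For any such $\alpha$, a tuple $b$ fails $\tau_{\rk}$ over $M_\alpha$ in $N_S$ if and only if
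$f(b)$ fails it over $M'_\alpha$ in $N_{S'}$. So $S$ and $S'$ agree on a club.

Now split $\omega_1$ into $\aleph_1$ pairwise disjoint stationary sets $S_i$, $i<\omega_1$ (see \cite[Chapter~8]{Jech}).
For non-empty $X\subseteq\omega_1$, put $S(X)=\bigcup_{i\in X}S_i$. If $X\ne Y$, then $S(X)$ and $S(Y)$ differ on a stationary set.
Hence the $N_{S(X)}$ are $2^{\aleph_1}$ pairwise non-isomorphic atomic models of size $\aleph_1$.
\end{proof}

\end{document}
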